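\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\CC}{\operatorname{CC}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\fk}{\mathrm{k}}
\newcommand{\fgv}{\mathfrak{g}^{\vee}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\spn}[1]{\langle #1\rangle}
\renewcommand{\arraystretch}{1.2}

\begin{document}
\title[]{CHARACTERISTIC CYCLES FOR P-ADIC SPLIT $F_4$ VIA BINARY FORMS}
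\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G(\fk)$ be the split $p$-adic group of type $F_4$. Its twenty unipotent representations at the infinitesimal character of $F_4(a_3)$ correspond to the simple equivariant perverse sheaves on pairs of ternary quadratic forms. Barchini and L\H{o}rincz found the characteristic cycles of these sheaves, up to an integer $c\geq 2$, from tables of Kazhdan--Lusztig polynomials and of Aubert--Zelevinsky duals. We give a short proof that uses neither table and shows that $c=2$. It reduces the problem to binary cubics and quartics.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fk$ be a $p$-adic field whose residue field has $q$ elements, and let $\G$ be the split group of type $F_4$ over $\fk$. Write $\G^\vee$ for the dual group and $\fgv$ for its Lie algebra. Let $h\in\fgv$ be the neutral element of an $\mathfrak{sl}_2$-triple of type $F_4(a_3)$. The irreducible unipotent representations of $\G(\fk)$ with infinitesimal character $q^{h/2}$ are indexed by the simple equivariant perverse sheaves on the $2$-eigenspace $V$ of $\operatorname{ad}h$, see \cite{Lus95}. The characteristic cycles of these sheaves define the micro-packets of \cite{Vo93}.

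\medskip

In \cite{BL}, Barchini and L\H{o}rincz computed the cycles, and deduced that the weak Arthur packet of \cite{CMBO} is a union of micro-packets. They take the stalks of the sheaves from Ciubotaru's tables of Kazhdan--Lusztig polynomials \cite{Ci08}. They take the Fourier transforms from his table of Aubert--Zelevinsky duals, by way of \cite{EM}. Kashiwara's index formula then gives a linear system, which they solve up to one integer $c\geq2$. The sheaf that is missing from the Kazhdan--Lusztig tables needs a separate argument with a $b$-function. More recently, Ciubotaru and Okada \cite{CO} proved in general that such a system determines the multiplicities along Arthur orbits. Their method also takes the stalks and the Fourier transforms as input. The integer $c$ belongs to an orbit that is not of Arthur type.

\medskip

In this paper we compute all twenty cycles directly, and find $c=2$. We observe that $V$ has two transversal slices that are spaces of binary forms, of degrees $4$ and $3$. For binary forms, a microlocal multiplicity is a count of factorizations or, at the origin, a difference of two Betti numbers. This gives the multiplicities along seven of the twelve orbits. These numbers force the Fourier transforms up to four two-way choices, and one linear subspace of $V$ settles each choice. Fourier symmetry then covers the other five orbits. We use the list of orbits and component groups and general facts about perverse sheaves. We need no Kazhdan--Lusztig polynomials, $p$-adic duality or $b$-functions, and there is no linear system to solve.

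\medskip

The individual tools are not new. The cycles for binary cubics are known from \cite{LRW} and \cite{CFZ}. Sheaves on symmetric powers of a curve were studied microlocally by Laumon \cite{La}; for Fourier transforms of such sheaves, see \cite{Do}. The link between the vertex of a cone and the vanishing cohomology of a hyperplane section goes back to Brylinski \cite{Br}. Finding Fourier transforms by pairing a subspace with its annihilator is standard in Springer theory, see \cite{EM} and \cite{CVX}. Taniguchi and Thorne \cite{TT} applied that idea to our space $V$ over finite fields.

\medskip

The paper is arranged as follows. Section 2 fixes notation and states the general facts we use. Section 3 describes the orbits, computes the cycles and lists the micro-packets. Two lemmas on binary forms are proved in the Appendix.

\section{Preliminaries}

\subsection{Geometric parameters and micro-packets}

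The centralizer $\G^\vee(h)$ has finitely many orbits on $V$. The simple equivariant perverse sheaves are the complexes $\IC(\S,\LL)$, where $\LL$ is an irreducible equivariant local system on an orbit $\S$. For an equivariant perverse sheaf $P$ we write
\[
\CC(P)=\sum_{\S} m_{\S}(P)\,[\ol{T^*_{\S}V}].
\]
Only orbits in the support of $P$ contribute, and $m_\S(\IC(\S,\LL))$ is the rank of $\LL$. The micro-packet $\Pi^{\mathrm{mic}}_\S$ consists of the representations whose sheaves satisfy $m_\S(P)\ne0$.

Let $\chi_{\S}(P)$ be the Euler characteristic of a stalk of $P$ on $\S$. By \cite[Theorem 6.3.1]{Ka}, there are integers $c(\S,\S')$, independent of $P$, with
\begin{equation}\label{index}
m_\S(P)=\sum_{\S':\ \S\subset\ol{\S'}}c(\S,\S')\,\chi_{\S'}(P).
\end{equation}
We need this formula only because the constant $c$ of \cite{BL} is defined through it.

\subsection{Vanishing cycles and slices}\label{van}

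Let $P$ be a perverse sheaf on a smooth variety, and let $C$ be a smooth irreducible locally closed subvariety. Suppose that $(v,d\varphi(v))$ is a general point of the conormal bundle of $C$, and that $v$ is a nondegenerate critical point of $\varphi|_C$. The stalks at $v$ of the vanishing and nearby cycles of $\varphi-\varphi(v)$ form a triangle
\[
\Phi_\varphi(P)_v\longrightarrow P_v\longrightarrow\Psi_\varphi(P)_v\overset{+1}{\longrightarrow}.
\]
The first term is concentrated in degree $0$, and its dimension is the multiplicity $m_C(P)$. The functor $\Phi$ commutes with proper direct image. See \cite{GM} and \cite[Chapters VII--X]{KS}.

Let a connected group $M$ act linearly on $V$ with finitely many orbits. By a \emph{slice} at $v$ we mean an affine space $N=v+N_0$ such that $V=T_v(Mv)\oplus N_0$, and some one-parameter subgroup of $M$ fixes $v$ and acts on $N_0$ by $n\mapsto tn$. The action map $M\times N\to V$ is smooth near $(1,v)$, and therefore everywhere. It pulls an equivariant sheaf $P$ back to $\C_M\boxtimes P|_N$. Smooth pull-back preserves IC complexes and characteristic cycles. Hence, up to shift,
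\begin{equation}\label{slice}
\IC(\S,\LL)|_N=\IC(\S\cap N,\LL|_{\S\cap N}),\qquad m_{\S'}(P)=m_{\S'\cap N}(P|_N)
\end{equation}
for all orbits $\S$ and all orbits $\S'$ that meet $N$.

\subsection{Orbit duality and Fourier transform}\label{fourier}

Assume further that the image of $M$ in $\mathrm{GL}(V)$ contains the scalars, and is closed under adjoints for a nondegenerate symmetric form. We use the form to identify $V^*$ with $V$. Let $\wh\S$ be the orbit of a general conormal vector to $\S$. Then $\S\mapsto\wh\S$ is an involution \cite{Pja}. The Fourier transform $P\mapsto\wh P$ is an involution on the simple equivariant perverse sheaves, and by \cite[Theorem 3.2]{HK}
\begin{equation}\label{ft}
m_{\wh\S}(\wh P)=m_\S(P).
\end{equation}

Let $W\subset V$ be a subspace whose stabilizer $M_W$ is parabolic. Let $K_W$ be the direct image of the constant sheaf under the proper map $M\times_{M_W}W\to V$. By the decomposition theorem \cite{BBD}, it is a sum of shifts of simple equivariant perverse sheaves; we say that these \emph{occur} in $K_W$. The Fourier transform sends the constant sheaf on a subbundle to a shift of the constant sheaf on its annihilator, and it commutes with proper direct image along the base \cite[Section 3.7]{KS}. So $\wh{K_W}$ is a shift of $K_{W^\perp}$, and
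\begin{equation}\label{perp}
P\text{ occurs in }K_W\quad\Longrightarrow\quad\wh P\text{ occurs in }K_{W^\perp}.
\end{equation}
The fibre of our map over $v$ is the set of translates $gW$ that contain $v$. Suppose that this set is finite for $v$ in the dense orbit $\S$ of $MW$. Restriction to $\S$ shows that $\IC(\S,\LL)$ occurs in $K_W$ exactly when $\LL$ is a summand of the permutation local system on these finite sets.

\subsection{Binary forms}\label{binary}

Let $B_n$ be the space of binary forms of degree $n$. We view $\PP B_n$ as the space of effective divisors of degree $n$ on $\PP^1$. For a partition $\nu=(\nu_1,\dots,\nu_r)$ of $n$, let $C_\nu\subset B_n$ be the set of nonzero forms with root multiplicities $\nu$. Let $\Gamma_\nu\subset\fS_r$ be the group that permutes equal parts of $\nu$. The finite map
\[
\sigma_\nu:(\PP^1)^r\longrightarrow\PP B_n,\qquad (a_1,\dots,a_r)\longmapsto\textstyle\sum\nu_i[a_i],
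\]
is a connected Galois covering over $\PP C_\nu$, with group $\Gamma_\nu$. Thus an irreducible representation $\rho$ of $\Gamma_\nu$ gives a simple perverse sheaf $Q(\nu,\rho)=\IC(C_\nu,\rho)$ on $B_n$. Since $\sigma_\nu$ is finite and its source is smooth,
\begin{equation}\label{dec}
\sigma_{\nu*}\C[r]=\bigoplus_\rho\rho\otimes\IC(\PP C_\nu,\rho).
\end{equation}
Lemma \ref{A1} shows that the multiplicity of $Q(\nu,\rho)$ along $C_\mu$ is the number of copies of $\rho\otimes\sgn$ in the permutation module on a fibre of $\sigma_\nu$ over $\PP C_\mu$. Lemma \ref{A2} gives its multiplicity at the origin for $n=3,4$.

\section{Micro-packets for split $F_4$}

\subsection{Pencils of conics}

Let $U$ be the space of quadratic forms in $x,y,z$. As usual, we identify $V$ with $\C^2\otimes U=U\oplus U$, and $\G^\vee(h)$ with the image of $M=\mathrm{GL}_2\times\mathrm{GL}_3$. The kernel of the action is connected, so we may work with $M$. The symmetric form on $V$ is $u_1(\partial)u_1'+u_2(\partial)u_2'$, for which distinct monomials are orthogonal.

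The classification of pencils of conics is classical and gives twelve orbits. For their component groups $A(\S)$, see \cite[Section 5]{Ci08}. Five orbits consist of linearly independent pairs whose pencil contains a smooth conic. They are distinguished by the multiplicities $\nu$ of the base points:
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
\S&\S_{11}&\S_{10}&\S_9&\S_8&\S_7\\ \hline
\nu&1^4&211&22&31&4\\
\dim&12&11&10&10&9\\
A(\S)&\fS_4&\Z/2&\Z/2&1&1\\ \hline
\end{array}
\]
The other seven are listed in Table 1. Dimensions, component groups and the inclusion $\S_3\subset\ol{\S_5}$ show that our numbering is that of \cite{BL}.
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
\S&\text{point}&\dim&A(\S)&\text{conormal space}&\wh\S\\ \hline
\S_0&(0,0)&0&1&V&\S_{11}\\
\S_1&(x^2,0)&4&1&\spn{y^2,yz,z^2}\oplus(x^2)^\perp&\S_{10}\\
\S_2&(xy,0)&6&\Z/2&\spn{z^2}\oplus(xy)^\perp&\S_9\\
\S_3&(x^2,xy)&7&1&\big(\spn{y^2,yz,z^2}\oplus\spn{z^2}\big)+\C(xz,-2yz)&\S_8\\
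\S_4&(xz-y^2,0)&7&1&0\oplus(xz-y^2)^\perp&\S_4\\
\S_5&(x^2,y^2)&8&\Z/2&\spn{yz,z^2}\oplus\spn{xz,z^2}&\S_6\\
\S_6&(xy,xz)&8&1&&\S_5\\ \hline
\end{array}
\]
\begin{center}Table 1\end{center}
\medskip

The last column is known \cite{KM}, and can be read from the column before it. For $\S_1,\S_2,\S_3$, a general conormal vector consists of a smooth conic together with, respectively, two lines that meet on it, a doubled secant, and a tangent and a secant that meet on it. For $\S_5$ it consists of two line pairs with a common line. The only orbit left over is $\S_7$, so $\wh{\S_7}=\S_7$.

\subsection{Characteristic cycles}

Put $T_i=[\ol{T^*_{\S_i}V}]$ and $m_i=m_{\S_i}$. For $i\le10$, let $P_i=\IC(\S_i,1)$ be the IC complex of the trivial local system. For $i=2,5,9,10$, let $P_i'=\IC(\S_i,1^2)$ be that of the nontrivial one. For a partition $\lambda$ of $4$, let $P_{11}^\lambda=\IC(\S_{11},\lambda)$, where $\lambda=(4)$ is the trivial representation.

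\begin{theorem}\label{main}
The integer $c=c(\S_4,\S_{11})$ equals $2$, and the characteristic cycles are
\begin{align*}
\CC(P_0)&=T_0,&\CC(P_{11}^{4})&=T_{11},\\
\CC(P_1)&=T_1+3T_0,&\CC(P_{11}^{31})&=3T_{11}+T_{10},\\
\CC(P_2)&=T_2+T_1+2T_0,&\CC(P_{11}^{22})&=2T_{11}+T_{10}+T_9,\\
\CC(P_2')&=T_2,&\CC(P_9)&=T_9,\\
\CC(P_3)&=T_3+T_1,&\CC(P_{10})&=T_{10}+T_8,\\
\CC(P_5)&=T_5,&\CC(P_6)&=T_6,\\
\CC(P_4)&=T_4,&\CC(P_9')&=T_9+T_7+c\,T_4+T_2,
\end{align*}
and
\begin{align*}
\CC(P_5')&=T_5+T_3+T_2+2T_1+3T_0,\\
\CC(P_{11}^{211})&=3T_{11}+2T_{10}+T_9+T_8+T_6,\\
\CC(P_7)&=T_7+(c+1)T_4+T_3+2T_2+T_1,\\
\CC(P_{10}')&=T_{10}+2T_9+T_8+T_7+(c+1)T_4,\\
\CC(P_8)&=T_8+T_7+2T_6+2T_5+(c-2)T_4+T_3,\\
\CC(P_{11}^{1^4})&=c\,T_4+\textstyle\sum_{i\ne4}T_i.
\end{align*}
\end{theorem}

\begin{proof}
We establish Table 2. The seven sheaves without a row are supported on
$\ol{\S_5}=\S_0\cup\S_1\cup\S_2\cup\S_3\cup\S_5$, so their rows would be zero. By \eqref{ft},
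\begin{equation}\label{half}
(m_0,m_1,m_2,m_3,m_5,m_7,m_4)(P)\ \text{ is the row of }\wh P.
\end{equation}
The table therefore gives every multiplicity of every sheaf. These are the multiplicities in the theorem, with $2$ in place of $c$.
\[
\begin{array}{|c|ccccc|cc|c|}
\hline
P&m_{11}&m_{10}&m_9&m_8&m_6&m_7&m_4&\wh P\\ \hline
P_{11}^{4}&1&0&0&0&0&0&0&P_0\\
P_{11}^{31}&3&1&0&0&0&0&0&P_1\\
P_{11}^{22}&2&1&1&0&0&0&0&P_2\\
P_9&0&0&1&0&0&0&0&P_2'\\
P_{10}&0&1&0&1&0&0&0&P_3\\
P_6&0&0&0&0&1&0&0&P_5\\
P_{11}^{211}&3&2&1&1&1&0&0&P_5'\\ \hline
P_4&0&0&0&0&0&0&1&P_4\\
P_8&0&0&0&1&2&1&0&P_8\\
P_9'&0&0&1&0&0&1&2&P_9'\\
P_{11}^{1^4}&1&1&1&1&1&1&2&P_{11}^{1^4}\\
P_7&0&0&0&0&0&1&3&P_{10}'\\
P_{10}'&0&1&2&1&0&1&3&P_7\\ \hline
\end{array}
\]
\begin{center}Table 2\end{center}

\medskip\noindent\emph{Step 1: binary quartics give every numerical column except $m_6$.}
Let $u_0=xz-y^2$, and choose a complement $U_0$ to $\C u_0$ in $U$. The tangent space to $\S_4$ at $(u_0,0)$ is $U\oplus\C u_0$. So $N=\{(u_0,u):u\in U_0\}$ is a slice; the one-parameter subgroup scales the second form. Restriction to the conic $\{u_0=0\}\cong\PP^1$ identifies $N$ with $B_4$, and base points with roots. Thus $N$ meets
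\[
\S_{11},\ \S_{10},\ \S_9,\ \S_8,\ \S_7,\ \S_4\quad\text{in}\quad C_{1^4},\ C_{211},\ C_{22},\ C_{31},\ C_4,\ \{0\}.
\]
Ordering the base points of equal multiplicity defines an equivariant $\Gamma_\nu$-covering of the orbit $\S$ of type $\nu$. It is connected, since its restriction to $C_\nu$ is. So $A(\S)\to\Gamma_\nu$ is onto, and it is bijective because the orders agree. By \eqref{slice}, the sheaves attached to $\S$ restrict to the $Q(\nu,\rho)$. Also, $P_4$ restricts to the skyscraper sheaf and $P_6$ to zero.

The column $m_4$ is now Lemma \ref{A2}. For the columns $m_{11},\dots,m_7$ we apply Lemma \ref{A1} to the fibre of $\sigma_\nu$ over a divisor of type $\mu$. The nonempty fibres are as follows.
\begin{itemize}
\item For $\nu=1^4$ the fibre is $\fS_4/\fS_\mu$. By Young's rule, the entry for $P_{11}^\lambda$ is the Kostka number $K_{\lambda^t\mu}$, where $\lambda^t$ is the transposed partition.
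\item For $\nu=211$ it is one free $\Z/2$-orbit if $\mu=211$ or $31$, two fixed points if $\mu=22$, and one fixed point if $\mu=4$.
\item For $\nu=22$ it is one free $\Z/2$-orbit if $\mu=22$, and one fixed point if $\mu=4$.
\item For $\nu=31$ or $4$ it is a single point if $\mu=\nu$ or $\mu=4$.
\end{itemize}
A free $\Z/2$-orbit contributes $1$ to both $P_i$ and $P_i'$, while a fixed point contributes $1$ to $P_i'$ only. This yields the entries shown.

\medskip\noindent\emph{Step 2: binary cubics give the column $m_6$.}
For a cubic form $F(y,z)$ put
\[
v_F=(xy+\partial_zF,\ xz-\partial_yF).
\]
The linear map $V\to B_3$, $(u_1,u_2)\mapsto(zu_1-yu_2)|_{x=0}$, sends $v_F$ to $3F$. It kills the $8$-dimensional tangent space to $\S_6$ at $v_0$, which is spanned by the vectors $(xl_1,xl_2)$ and $(yl,zl)$ with $l,l_1,l_2$ linear. The one-parameter subgroup $v\mapsto t^{-1}v(x,ty,tz)$ sends $v_F$ to $v_{tF}$. So the $v_F$ form a slice.

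The point $[1:0:0]$ is a simple base point of $v_F$. Where $y\ne0$ the base scheme is given by $F=0$ and $x=-\partial_zF/y$, and similarly where $z\neq0$. Hence, for $F\ne0$, the other base points correspond to the roots of $F$, with their multiplicities. The slice therefore meets
\[
\S_{11},\ \S_{10},\ \S_8,\ \S_6\quad\text{in}\quad C_{1^3},\ C_{21},\ C_3,\ \{0\}.
\]
Apply \eqref{slice} and Lemma \ref{A2}. The number $m_6(P_{11}^\lambda)$ is the multiplicity of $\sgn$ in $\lambda|_{\fS_3}$, which is $1$ for $\lambda=211,\,1^4$ and $0$ otherwise. Both $P_{10}$ and $P_{10}'$ restrict to $Q(21,1)$, because the slice singles out one of the two simple base points. So they have $m_6=0$. Finally $m_6(P_8)=2$ and $m_6(P_6)=1$, and all other sheaves restrict to zero.

\medskip\noindent\emph{Step 3: the Fourier transforms.}
Let $P$ have support $\ol{\S_i}$ with $i\in\{0,1,2,3,5\}$. By \eqref{half}, the last nonzero entry in the row of $\wh P$ lies in the column of $\wh{\S_i}$. Hence $\wh{P_0}=P_{11}^4$, $\wh{P_1}=P_{11}^{31}$, $\wh{P_3}=P_{10}$, and
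\[
\{\wh{P_2},\wh{P_2'}\}=\{P_{11}^{22},P_9\},\qquad\{\wh{P_5},\wh{P_5'}\}=\{P_6,P_{11}^{211}\}.
\]
The transform also preserves the pair $(m_7,m_4)$. So it fixes $P_4$ and $P_8$, and it preserves each of the sets $\{P_9',P_{11}^{1^4}\}$ and $\{P_7,P_{10}'\}$. To settle the four remaining choices we apply \eqref{perp} to four subspaces. Each is stable under the Borel subgroup of $M$ that preserves $0\oplus U$ and the flag $[0:0:1]\in\{x=0\}$. Note that $(z^2)^\perp$ is the space of conics through $[0:0:1]$.

\begin{enumerate}
\item[(a)] Let $W=\spn{x^2,xy,y^2}^{\oplus2}$. A general element lies in $\S_5$ and in only one translate of $W$, so $P_5$ occurs in $K_W$. Since $W^\perp=\spn{xz,yz,z^2}^{\oplus2}\subset\ol{\S_6}$, we get $\wh{P_5}=P_6$.

\item[(b)] Let $W=\spn{x^2}\oplus(z^2)^\perp$. A general element lies in $\S_9$. The translates containing it correspond to its two base points, so $P_9'$ occurs in $K_W$. Since $W^\perp=(x^2)^\perp\oplus\spn{z^2}\subset\ol{\S_9}$, we get $\wh{P_9'}=P_9'$.

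\item[(c)] Let $W=\spn{x^2,xy}\oplus(z^2)^\perp$. A general element lies in $\S_{10}$. The translates containing it correspond to the two lines joining the double base point to a simple one, so $P_{10}'$ occurs in $K_W$. A general element of $W^\perp=\spn{y^2,xz,yz,z^2}\oplus\spn{z^2}$ is a smooth conic with a doubled tangent. Thus $W^\perp\subset\ol{\S_7}$, and $\wh{P_{10}'}=P_7$.

\item[(d)] Let $W=\spn{x^2,xy,xz}\oplus U$. A general element lies in $\S_{11}$. The translates containing it correspond to the six lines joining two base points. This permutation module is $(4)+(31)+(22)$, so $P_{11}^{22}$ occurs in $K_W$. A general element of $W^\perp=\spn{y^2,yz,z^2}\oplus0$ lies in $\S_2$ and in only one translate of $W^\perp$. So $P_2'$ does not occur in $K_{W^\perp}$, and $\wh{P_{11}^{22}}=P_2$.
\end{enumerate}
This completes Table 2.

\medskip\noindent\emph{Step 4: the constant.}
The stalk of $Q(1^4,\sgn)$ at a nonzero form with a repeated root vanishes, because $\C[\fS_4/\fS_\mu]$ does not contain $\sgn$ for $\mu\ne1^4$. Its stalk at $0$ is a truncation of the $\sgn$-part of the cohomology of an $\fS_4$-equivariant $\C^*$-bundle over $(\PP^1)^4$. This vanishes by the Gysin sequence, since $H^*((\PP^1)^4)=(\C^2)^{\otimes4}$ does not contain $\sgn$. Every orbit with $\S_4$ in its closure meets the slice of Step 1. So for $\S=\S_4$ and $P=P_{11}^{1^4}$, only $\S_{11}$ contributes to \eqref{index}, and $\chi_{\S_{11}}(P)=1$. Therefore $c=m_4(P_{11}^{1^4})=2$.
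\end{proof}

\begin{remark}
The last column of Table 2 agrees with the Aubert--Zelevinsky duals listed in \cite[Section 4]{CMBO}, as \cite{EM} and \cite{AO} predict. The proof above does not use this agreement.
\end{remark}

\subsection{The weak Arthur packet}

In the numbering used in \cite{BL}, which follows \cite{CMBO}, the representations $X_1,\dots,X_{20}$ correspond in order to
\begin{gather*}
P_{11}^4,\ P_{11}^{31},\ P_{11}^{22},\ P_{11}^{211},\ P_{11}^{1^4},\ P_{10},\ P_{10}',\ P_8,\ P_7,\ P_9,\\
P_9',\ P_5,\ P_5',\ P_6,\ P_3,\ P_4,\ P_2,\ P_2',\ P_1,\ P_0.
\end{gather*}
Theorem \ref{main} gives all twelve micro-packets. We list the indices $j$ with $X_j\in\Pi^{\mathrm{mic}}_\S$.
\[
\begin{array}{|c|l||c|l|}
\hline
\S_0&5,13,17,19,20&\S_{11}&1,2,3,4,5\\
\S_1&5,9,13,15,17,19&\S_{10}&2,3,4,5,6,7\\
\S_2&5,9,11,13,17,18&\S_9&3,4,5,7,10,11\\
\S_3&5,8,9,13,15&\S_8&4,5,6,7,8\\
\S_5&5,8,12,13&\S_6&4,5,8,14\\ \hline
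\S_4&5,7,9,11,16&\S_7&5,7,8,9,11\\ \hline
\end{array}
\]
The value $c=2$ decides the one membership that the formulas of \cite{BL} leave open: $X_8$ does not belong to $\Pi^{\mathrm{mic}}_{\S_4}$. We also recover their result on Arthur packets.

\begin{corollary}[\cite{BL}]
The basic Arthur packet attached to $F_4(a_3)$ is $\Pi^{\mathrm{mic}}_{\S_0}$. The weak Arthur packet is the union of the $\Pi^{\mathrm{mic}}_{\S_i}$ for $i=0,1,2,3,7$.
\end{corollary}

\begin{proof}
By \cite[Section 4]{CMBO}, the basic packet consists of the $X_j$ with $j=5,13,17,19,20$. The weak packet contains in addition those with $j=7,8,9,11,15,18$. Compare with the list above.
\end{proof}

\appendix
\section{Two lemmas on binary forms}

We keep the notation of Subsection \ref{binary}. Fix $\nu=(\nu_1,\dots,\nu_r)$, and write $Z=(\PP^1)^r$, $\sigma=\sigma_\nu$ and $\Gamma=\Gamma_\nu$. The character $\sgn$ of $\Gamma$ is restricted from $\fS_r$; it is trivial if $\Gamma$ is.

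\begin{lemma}\label{A1}
Let $D$ be a divisor of type $\mu$. Then $m_{C_\mu}(Q(\nu,\rho))$ is the multiplicity of $\rho\otimes\sgn$ in the permutation module $\C[\sigma^{-1}(D)]$.
\end{lemma}

\begin{proof}
We may work on $\PP B_n$, and take $D=\sum\mu_j[b_j]$ general, with distinct $b_j\in\C$. For a polynomial $g$ in one variable, define a function on the divisors supported in $\C$ by
\[
\varphi_g([t_1]+\dots+[t_n])=g(t_1)+\dots+g(t_n).
\]
The first $n$ power sums are coordinates, so every covector at $D$ is $d\varphi_g$ for some $g$ of degree at most $n$. On $\PP C_\mu$ the $b_j$ are local coordinates and $\varphi_g=\sum\mu_jg(b_j)$. Thus $d\varphi_g(D)$ is conormal exactly when all $g'(b_j)$ vanish. Choose $g$ general among the polynomials of degree at most $n+1$ with this property. Then $d\varphi_g(D)$ is a general conormal vector. Moreover $g''(b_j)\ne0$ for all $j$, since this holds when $g'=\prod(t-b_j)$. By Subsection \ref{van}, the vanishing cycles of $\varphi_g$ at $D$ compute the multiplicity.

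The function $\varphi_g\circ\sigma=\sum\nu_ig(a_i)$ has a nondegenerate critical point at each $a\in\sigma^{-1}(D)$, because each $a_i$ is one of the $b_j$. So each such $a$ contributes a line to $\Phi_{\varphi_g}(\sigma_*\C[r])_D$. Changing each variable separately, we can write the function near $a$ as a constant plus $s_1^2+\dots+s_r^2$, where the stabilizer of $a$ in $\Gamma$ permutes the $s_i$. A transposition acts on the vanishing sphere as a reflection, so the stabilizer acts on the line by $\sgn$. Hence
\[
\Phi_{\varphi_g}(\sigma_*\C[r])_D\cong\C[\sigma^{-1}(D)]\otimes\sgn
\]
as $\Gamma$-modules. Now take $\rho$-isotypic parts in \eqref{dec}.
\end{proof}

\begin{lemma}\label{A2}
Let $n=3$ or $4$. Then $m_{\{0\}}(Q(\nu,\rho))=0$ for $\rho\ne\sgn$. For $\rho=\sgn$ the multiplicity is
\[
\begin{array}{|c|ccc|ccccc|}
\hline
\nu&3&21&1^3&4&31&22&211&1^4\\ \hline
m_{\{0\}}&2&0&1&3&0&2&3&2\\ \hline
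\end{array}
\]
\end{lemma}

\begin{proof}
Let $\ell$ be a general linear form on $B_n$, and let $Y=\sigma^{-1}(\{\ell=0\})$. This is an ample divisor of multidegree $\nu$ in $Z$, smooth by Bertini's theorem. Let $Z^\times\to Z$ be the pull-back of the $\C^*$-bundle $B_n\setminus0\to\PP B_n$, and put $Q=\bigoplus_\rho\rho\otimes Q(\nu,\rho)$.

By \eqref{dec}, $Q$ is the intermediate extension across $0$ of the direct image of $\C_{Z^\times}[r+1]$. So $H^{-1}(Q_0)=H^r(Z^\times)$ and $H^0(Q_0)=0$. Since $Q$ is conic,
\[
\Psi_\ell(Q)_0=R\Gamma(\{\ell=1\},Q)=R\Gamma(Z\setminus Y,\C)[r+1].
\]
By hard Lefschetz, cup product with $[Y]$ is an isomorphism $H^{r-1}(Z)\to H^{r+1}(Z)$. Consequently $H^r(Z)\to H^r(Z^\times)$ and $H^{r-1}(Y)\to H^{r+1}(Z)$ are onto. The triangle of Subsection \ref{van} now gives
\[
E:=\Phi_\ell(Q)_0=\operatorname{coker}\big(H^r(Z)\to H^r(Z\setminus Y)\big)=\ker\big(H^{r-1}(Y)\to H^{r+1}(Z)\big).
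\]
Thus $H^{r-1}(Y)\cong H^{r-1}(Z)\oplus E$ as $\Gamma$-modules, and $m_{\{0\}}(Q(\nu,\rho))$ is the multiplicity of $\rho$ in $E$.

We first find $\dim E=b_{r-1}(Y)-b_{r-1}(Z)$. If $r=1$, then $Y$ consists of $n$ points and $\dim E=n-1$. If $r=2$, then $Y$ is a curve of genus $(\nu_1-1)(\nu_2-1)$, and $\dim E$ is twice the genus. If $r\geq3$, then $\nu_r=1$, so $Y$ has an equation $sF_1+tF_2=0$, where $[s:t]$ is the last coordinate. Being smooth, $Y$ is the blow-up of $(\PP^1)^{r-1}$ along the smooth complete intersection $F_1=F_2=0$. For $\nu=1^3$ the centre is two points, and $\dim E=4-3=1$. For $\nu=211$ it is four points, and $\dim E=6-3=3$. For $\nu=1^4$ it is a connected curve, of genus one by adjunction, and $\dim E=2$.

It remains to show that a transposition $\tau\in\Gamma$ has no invariants in $E$, that is, $b_{r-1}(Y/\tau)=b_{r-1}(Z/\tau)$. Here $Z/\tau=(\PP^1)^{r-2}\times\PP^2$. For $\nu=22$, the curve $Y/\tau$ is a smooth conic and both numbers are $0$. In the other cases $\tau$ exchanges two parts equal to $1$, so each fibre $\PP^2$ maps isomorphically onto a plane in $\PP B_n$. Containing a plane is three conditions on a hyperplane, and these planes depend on $r-2\le2$ parameters. So $\{\ell=0\}$ contains none of them, and $Y/\tau$ is a $\PP^1$-bundle over $(\PP^1)^{r-2}$. Both Betti numbers are then $2$ if $r=3$, and $0$ if $r=4$.
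\end{proof}

\end{document}
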